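# Noether Charge Entropy at Finite Amplitude and a Penrose Inequality for Higher Derivative Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider gravity coupled to massless scalar fields in $n=4,5,6$ dimensions, with arbitrary covariant higher derivative corrections controlled by a length $\ell$. The first law of Iyer and Wald says that a stationary black hole is a critical point of the Noether charge entropy at fixed conserved charges. We prove that the static black hole is the absolute maximum at fixed energy, to all orders in $\ell$. More precisely, let the field equations hold to $O(\ell^N)$ along an asymptotically flat maximal slice of uniformly bounded geometry, whose boundary is an outer-minimizing minimal surface of entropy $S$. Then the energy is at least $M_\ell(S)-O(\ell^N)$, where $M_\ell(S)$ is the mass of the corrected Schwarzschild solution with entropy $S$. The data need have no symmetry and need not be close to a stationary solution. The entropy may be the dynamical entropy of Iyer and Wald, or any other local entropy that agrees with it to first order at bifurcation surfaces. We also show that data which nearly saturate the inequality are close to the static solution.

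## 1. Introduction

Wald [1] identified the entropy of a stationary black hole, in any diffeomorphism covariant theory, as a Noether charge. Iyer and Wald [2] proved that this entropy obeys the first law for arbitrary nonstationary perturbations, and proposed a local entropy $S_{dyn}$ for dynamical black holes. Later work used the freedom in such an entropy [3,4] to obtain a second law at linear order [5] and, in the sense of effective field theory, at quadratic order [6] and nonperturbatively [7]. The first law has also been extended to arbitrary cuts of the horizon [8], with an associated second law at quadratic order [9].

These results are limited in the following respects.

1. The first law is infinitesimal. It does not compare the stationary black hole with a finitely different configuration, and it does not say whether the critical point is a maximum.
2. The second laws of [6,7] use an entropy that is modified order by order, on a smooth event horizon that is assumed to settle down. They do not bound the entropy of an initial data set by its energy.
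3. In general relativity such a bound is the Penrose inequality [10], which holds on maximal slices by [11–13]. Its second order version is equivalent to positivity of canonical energy [14–16]. The higher derivative versions known to us require both a special Lagrangian and special data: spherically symmetric data in Gauss-Bonnet gravity [17], or graphs in Euclidean space [18].

The purpose of this paper is to prove the finite amplitude statement
$$
\mathcal E\ \ge\ M_\ell\big(S[\Sigma]\big)-C\ell^N \tag{1.1}
$$
for arbitrary higher derivative corrections and arbitrary $N$. Here $\mathcal E$ is the energy of a maximal slice with minimal boundary $\Sigma$, and $S$ may be taken to be $S_{dyn}$ itself. The static black hole saturates (1.1), and the error is of the size of the terms neglected in the field equations.

The usual Penrose inequality does not apply directly, because the corrected Hamiltonian constraint gives the scalar curvature no sign. Treating the corrections as errors would cost $O(\ell^2)$, which is the size of the effect in question. We therefore use the usual inequality only to reduce the problem to data near the Schwarzschild solution. There the first law removes the part of the corrections that is linear in the deviation from equilibrium. The quadratic part contains too many derivatives to be bounded by the Einstein term, but it can be absorbed by interpolation at a cost smaller than any power of $\ell$.

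Section 2 specifies the theories and the data, and section 3 treats the static solution. Sections 4 and 5 give a formula for the energy and a lower bound on its second variation. The theorem is stated and proved in section 6, and examples are given in section 7.

We use the conventions of [2], with Newton's constant equal to 1. Throughout,
$$n\in\{4,5,6\},\qquad k=n-2,\qquad p=n-3 .$$
The unit round metric on $S^k$ is $\omega$, its volume is $\omega_k$, and $\langle\cdot\rangle$ denotes the average over $S^k$.

## 2. The form of the Lagrangian, the entropy and the initial data

We take
$$
\mathbf L=\frac1{16\pi}\Big(R-\nabla_a\chi\nabla^a\chi+\sum_{j\ge2}\ell^jL_j\Big)\boldsymbol\epsilon , \tag{2.1}
$$
where the sum is finite and $\chi$ is a finite, possibly empty, collection of scalar fields. Each $L_j$ is a finite sum of complete contractions of the curvature, its derivatives, derivatives of $\chi$, and possibly $\boldsymbol\epsilon$. It contains $j+2$ derivatives in all, the curvature counting as two, and its coefficients are smooth functions of $\chi$. Write
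$$
\delta\mathbf L=-\frac1{16\pi}\big(E^{ab}\delta g_{ab}-2E_\chi\delta\chi\big)\boldsymbol\epsilon+d\boldsymbol\Theta .
$$
Then
$$
E_{ab}=G_{ab}-\nabla_a\chi\nabla_b\chi+\tfrac12g_{ab}(\nabla\chi)^2+O(\ell^2),\qquad E_\chi=\Box\chi+O(\ell^2),
$$
and $\nabla^aE_{ab}=-E_\chi\nabla_b\chi$ identically. The $O(\ell^2)$ terms contain at least four derivatives.

**Definition 2.1.** An *admissible entropy* is a finite sum $S[\Sigma]=\frac14\mathrm{Area}[\Sigma]+\sum_{j\ge2}\ell^j\int_\Sigma s_j$ with two properties. First, the $s_j$ are smooth scalars, locally and covariantly constructed from the fields and the embedding of $\Sigma$. Second, suppose that the fields, which need not be a solution, are invariant under a Killing field with bifurcation surface $\Sigma$. Then $S[\Sigma]$ and its first variation agree with those of the Noether charge entropy $2\pi\int_\Sigma\mathbf X^{cd}\boldsymbol\epsilon_{cd}$ of [2].

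The second property is the restriction to bifurcation surfaces of criteria (1) and (2) of [2]. It is verified for $S_{dyn}$ in section 7 of that paper, without use of the field equations. It is unaffected by adding products of a factor of positive and a factor of negative boost weight, so the entropies of [4,5] are admissible as well.

Let $\Xi$ be a connected $(n-1)$-manifold with one Euclidean end and a nonempty compact boundary $\Sigma$, not necessarily connected. Fix a metric $e$ on $\Xi$ that is Euclidean on the end, and extend the Euclidean radius $|x|$ to a positive function on $\Xi$. We write $u=O(|x|^{-\beta})$ if, for every $i$, the $i$-th derivatives of $u$ are bounded by $C_i|x|^{-\beta-i}$.

Near $\Xi$ we use Gaussian normal coordinates, $g=-dt^2+\gamma(t)$, with unit normal $n=\partial_t$. The $j$-th time derivatives of $\gamma$ and $\chi$ at $t=0$ are denoted $\gamma_j$ and $\chi_j$, so that the extrinsic curvature is $K=\frac12\gamma_1$. Fix an integer $N\ge1$ and a decay rate
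$$p/2<\tau<\min(p,2).$$
Faster decay is of course allowed.

**Definition 2.2.** A family of triples $(g,\chi,\ell)$, with $0<\ell\le1$, is *controlled* if the following hold on $\Xi$, with constants independent of the member of the family.

**(A)** $\gamma\ge C^{-1}e$ and $\gamma-e=O(|x|^{-\tau})$. Also $\gamma_j=O(|x|^{-\tau-j})$ for $j\ge1$, and $\chi_j=O(|x|^{-\tau-j})$ for $j\ge0$.

**(B)** $\partial_t^jE_{ab}$ and $\partial_t^jE_\chi$ are $\ell^N\,O(|x|^{-2-2\tau-j})$ for $j\ge0$.

**(C)** $\operatorname{tr}K=0$. The boundary $\Sigma$ is minimal in $(\Xi,\gamma)$, and no hypersurface enclosing it has smaller area.

Conditions (A) and (B) express the regime of validity of effective field theory, in the manner of [6]: the fields vary on scales that stay fixed as $\ell\to0$. The constants in (A) may be arbitrarily large.

The Hamiltonian constraint has the form
$$
2E_{nn}=R_\gamma-|K|^2+(\operatorname{tr}K)^2-|D\chi|^2-\chi_1^2-\ell^2B , \tag{2.2}
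$$
where $B=O(|x|^{-4-\tau})$ collects the higher derivative terms. Hence $R_\gamma=O(|x|^{-2-2\tau})$. The ADM energy $\mathcal E$ therefore exists, and the surface integrals that define it converge uniformly over the family.

This energy is also the canonical energy of [2]. Indeed, the higher derivative contributions to the surface integrals are $O(|x|^{p-2-\tau})$ and the scalar contributions are $O(|x|^{p-2\tau})$, and both tend to zero.

We shall use the following known result [12,13]. The rigidity statement needs no spin assumption [19].

**Riemannian Penrose inequality.** *Let $(\Xi,\gamma)$ be complete, with one end, and of dimension $n-1\le7$. Suppose that $\gamma-e=O(|x|^{-\tau})$ with $\tau>p/2$, and that $0\le R_\gamma\le C|x|^{-q}$ with $q>n-1$. If $\Sigma$ is minimal and outer-minimizing, with area $A$, then*
$$
\mathcal E\ge\frac{k\omega_k}{16\pi}\Big(\frac A{\omega_k}\Big)^{p/k},
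$$
*with equality only for the Schwarzschild exterior.*

## 3. The static black hole and the first law

We first construct the solution with which general data will be compared.

**Lemma 3.1.** *Let $a$ range over a compact interval in $(0,\infty)$. For small $\ell$ there are static, spherically symmetric fields $(\bar g,\bar\chi)$, smooth in $(a,\ell)$, with a bifurcate Killing horizon of areal radius $a$. They reduce to the Schwarzschild solution at $\ell=0$, and their static slices satisfy* (A)–(C).

*Proof.* Let $\bar g=-e^{2\psi}f\,d\bar t^{\,2}+f^{-1}d\rho^2+\rho^2\omega$. We seek
$$
f=1-(a/\rho)^p+\sum_{j=2}^{N-1}\ell^jf^{(j)},\qquad \psi=\sum_{j=2}^{N-1}\ell^j\psi^{(j)},\qquad \bar\chi=\sum_{j=2}^{N-1}\ell^j\chi^{(j)} .
$$
The coefficients are to be smooth for $\rho\ge a$ and $O(\rho^{-p})$, with $f^{(j)}(a)=0$. Such fields have a Kruskal extension depending smoothly on $(a,\ell)$.

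The null vector $l=\partial_\rho-e^{-\psi}f^{-1}\partial_{\bar t}$ is regular on the future horizon, and
$$
G^{\bar t}{}_{\bar t}=-\tfrac k2\rho^{-k}\partial_\rho\big(\rho^p(1-f)\big),\qquad G_{ab}l^al^b=k\rho^{-1}\partial_\rho\psi .
$$
At order $\ell^j$, the equations $E^{\bar t}{}_{\bar t}=E_{ab}l^al^b=E_\chi=0$ thus read
$$
\partial_\rho(\rho^pf^{(j)})=\rho^ku_1,\qquad \partial_\rho\psi^{(j)}=\rho u_2,\qquad \partial_\rho\big[\rho^k(1-(a/\rho)^p)\partial_\rho\chi^{(j)}\big]=\rho^ku_3 .
$$
The sources $u_i$ are determined by lower orders and are smooth at $\rho=a$. Each of their terms has either at least four derivatives and a factor of order $\rho^{-p}$, or two derivatives and two such factors. So $u_i=O(\rho^{-p-2-\min(p,2)})$.

Integrate the first and third equations from $a$. Then recover $\psi^{(j)}$ and $\chi^{(j)}$ by integrating their derivatives from infinity. The resulting coefficients have the required properties.

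Terms of $\mathbf L$ that are odd in $\boldsymbol\epsilon$ contribute nothing to these field equations. Their contribution changes sign under a reflection of $S^k$, whereas rotationally invariant scalars and symmetric tensors do not. Time reflection then gives $E_{\bar t\rho}=0$, and the Bianchi identity expresses the angular equation in terms of the three we have solved.

The remaining error is $\ell^NO(\rho^{-p-2-\min(p,2)})$, which gives (B). Condition (A) holds because $\bar\gamma_j$ and $\bar\chi_j$ are polynomials in the covariant derivatives of the curvature and of $\bar\chi$. Condition (C) holds because $K=0$ and the spheres $\rho>a$ are mean convex. $\Box$

Let $\bar M$, $\bar S$ and $\kappa$ be the energy, entropy and surface gravity of this solution, and put $T=\kappa/2\pi$. On the static slice the Killing field is $\xi=\alpha n$, where $\alpha=e^\psi\sqrt f$.

Since $\bar S=\frac14\omega_ka^k+O(\ell^2)$, we can eliminate $a$ and write $\bar M=M_\ell(\bar S)$. This defines the function in (1.1). The function $M_0$ is a positive multiple of $S^{p/k}$, so $M_\ell$ is concave on any given compact interval when $\ell$ is small.

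We need the first law for variations that do not satisfy the field equations.

**Lemma 3.2.** *Consider a variation of $(\bar g,\bar\chi)$ that preserves the Gaussian normal form. Suppose that it either has compact support or is the variation $\partial/\partial a$ of the static family. Then*
$$
\delta\mathcal E-T\,\delta S-\frac1{8\pi}\int_\Xi\alpha\,\delta(E_{nn}\,dV)=O(\ell^N), \tag{3.1}
$$
*where the error is at most $C\ell^N\sup(|\delta g|+|\delta\chi|)$. In particular, $M_\ell'(\bar S)=T+O(\ell^N)$.*

*Proof.* Off shell, the Noether current is $\mathbf J=d\mathbf Q+\mathbf C$, where $\mathbf C$ is the contraction of $\frac1{8\pi}E^a{}_b\xi^b$ into $\boldsymbol\epsilon$ [20]. Since $\mathbf C$ contains no derivatives of $\xi$, the form of $\mathbf Q$ is still that of proposition 4.1 of [2].

Vary the definition $\mathbf J=\boldsymbol\Theta(\phi,\mathcal L_\xi\phi)-\xi\cdot\mathbf L$, where $\phi=(g,\chi)$, and use $\mathcal L_\xi\bar\phi=0$. The result is
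$$
d(\delta\mathbf Q-\xi\cdot\boldsymbol\Theta)=-\delta\mathbf C-\xi\cdot(\mathbf E\,\delta\phi),
$$
with $\mathbf E\,\delta\phi=\delta\mathbf L-d\boldsymbol\Theta$. Integrate this over $\Xi$. The term at infinity is $\delta\mathcal E$. The term at $\Sigma$ is $T\delta S$, by the proof of theorem 6.1 of [2], which evaluates it using only the symmetry of the background. The pullback of $-\mathbf C$ is $\frac1{8\pi}\alpha E_{nn}dV$, and the last term is bounded by means of (B).

For $\delta=\partial/\partial a$, we use a radial coordinate in which $\Sigma$ is fixed and which equals $\rho$ far away. The integral in (3.1) is then itself $O(\ell^N)$. $\Box$

## 4. The form of the energy near the Schwarzschild solution

Let $Z=[0,\infty)\times S^k$, with the product metric $ds^2+\omega$, and let a prime denote $\partial_s$. For tensors on $Z$ define
$$
\|u\|_{j,\beta}=\sup_Z\ e^{\beta s}\sum_{i\le j}|\nabla^iu| .
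$$
The Schwarzschild exterior of radius $r_0$ is $r^2(ds^2+\omega)$. Its areal radius, lapse and mass are
$$
r=r_0\cosh^{2/p}(ps/2),\qquad \alpha_0=\tanh(ps/2),\qquad m=\frac{k\omega_kr_0^p}{16\pi},
$$
and its isotropic radius is proportional to $e^s$.

We shall describe nearby metrics by the level sets of a harmonic function. The passage to a cylinder follows Agostiniani and Mazzieri [21]. For $n=4$, the averaged identity in lemma 4.2 is a form of the level set monotonicity formulas studied in [22,23].

**Lemma 4.1.** *Consider a sequence of metrics $\gamma$ on $Z$ such that $\|\hat r^{-2}\gamma-ds^2-\omega\|_{j,\tau}\to0$ for every $j$, where $\hat r$ is the function $r$ for some fixed radius $\hat a$. After finitely many terms are discarded, diffeomorphisms bring these metrics to the form*
$$
\gamma=r^2\big(y^{-k/p}ds^2+y^{-1/p}\sigma\big),\qquad \sigma=\omega e^{G}, \tag{4.1}
$$
*where $G(s)$ is symmetric and trace-free on $S^k$. Moreover $r_0\to\hat a$, and $\|y-1\|_{j,\tau}+\|G\|_{j,\tau}\to0$ for every $j$. The diffeomorphisms and their inverses have uniformly bounded derivatives, and change $s$ by a bounded amount.*

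*Proof.* Write $\hat s$ for the original coordinate, $x$ for isotropic coordinates, and $\hat V=\tanh(p\hat s/2)$. Let $V$ be the $\gamma$-harmonic function that vanishes on $\Sigma$ and tends to 1 at infinity. Then $V-\hat V$ vanishes on $\Sigma$, and its Laplacian is $o(1)\,O(|x|^{-p-2-\tau})$. Weighted elliptic estimates [24] give
$$
V-\hat V=c\,|x|^{-p}+(b\cdot x)|x|^{-p-2}+o(1)\,O(|x|^{-p-\tau}),\qquad c,b\to0 .
$$
No higher multipole appears, because $\tau<2$. For $\tau<1$ the dipole can be absorbed in the remainder. For $\tau>1$ we remove it by a small translation, cut off near $\Sigma$, which preserves the hypothesis.

Define $s$ by $V=\tanh(ps/2)$. Then $s-\hat s$ is a constant tending to zero, plus a function tending to zero in every $\|\cdot\|_{j,\tau}$. Hence $\nabla s/|\nabla s|^2-\partial_{\hat s}$ also tends to zero in these norms.

This difference is integrable in $\hat s$, so each gradient line of $s$ has a limiting point on $S^k$. The map from $\Sigma$ to these limiting points is close to the identity, and is therefore a diffeomorphism. Use the limiting point as angular coordinate. It differs from the original one by a quantity tending to zero in every $\|\cdot\|_{j,\tau}$.

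Choose $r_0$ so that $r(s)/\hat r(\hat s)\to1$ at infinity. Then $\gamma=r^2(u^2ds^2+\tilde\sigma)$, where $u-1$ and $\tilde\sigma-\omega$ tend to zero in the same norms. Since $r^pV'$ is constant, harmonicity of $V$ says that $\sqrt{\det\tilde\sigma}/u$ is independent of $s$. Its limit at infinity is $\sqrt{\det\omega}$. Setting $u=y^{-k/2p}$ gives (4.1). $\Box$

In the form (4.1), $\Sigma$ is minimal exactly when $y'=0$ at $s=0$.

The static slice of lemma 3.1 takes this form with $G=0$, $y=\bar y=(r/\rho)^{2p}$, and
$$
\frac2{p\,r_0^p}=\int_a^\infty\frac{d\rho}{\rho^k\sqrt f}.
$$
Thus $r_0=a+O(\ell^2)$, and we may label the static solutions by $(r_0,\ell)$. The quantities $\bar y-1$, $\alpha-\alpha_0$, $r^{i-2}\bar\gamma_i$ $(i\ge1)$ and $r^i\bar\chi_i$ depend smoothly on $(r_0,\ell)$ in every norm $\|\cdot\|_{j,\tau}$.

**Lemma 4.2.** *For a metric of the form* (4.1),
$$
y^{-1/p}r^2R_\gamma=R_\sigma-kp\,y+\frac kp\,y''+\frac{2k-1}p\,\Delta_\sigma\log y-W, \tag{4.2}
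$$
*where*
$$
W=\frac{3k}{4p}\frac{y'^2}y+\frac y4|\sigma'|_\sigma^2+\frac{5k-2}{4p}|\nabla\log y|_\sigma^2 .
$$
*Put $z=\langle y\rangle-1$ and $\mathcal S=kp-\langle R_\sigma\rangle+\langle W\rangle$. If $y-1$ and $G$ have finite $\|\cdot\|_{2,\beta}$ norm for some $\beta>p/2$, and $R_\gamma$ is integrable, then*
$$
\mathcal E-\frac1{16\pi}\int\alpha_0\,y\,R_\gamma\,dV=m-\frac m2z(0)+\frac m{2k}\int_0^\infty\sinh(ps)\,\mathcal S\,ds . \tag{4.3}
$$

*Proof.* Set $y=e^{-2p\nu/k}$, so that $\hat\gamma=r^{-2}\gamma=e^{2\nu}ds^2+e^{2\nu/k}\sigma$. The function $s$ is $\hat\gamma$-harmonic, and $r^{p/2}$ is proportional to $\cosh(ps/2)$. The conformal transformation law therefore gives $r^2R_\gamma=R_{\hat\gamma}-kp\,e^{-2\nu}$.

In $\hat\gamma$, the level sets of $s$ have mean curvature $e^{-\nu}\nu'$ and shear of norm $\frac12e^{-\nu}|\sigma'|$. The Gauss and Riccati equations give
$$
e^{2\nu/k}R_{\hat\gamma}=R_\sigma-\frac{2(2k-1)}k\Delta_\sigma\nu-\frac{p(5k-2)}{k^2}|\nabla\nu|^2+y\Big(\frac pk\nu'^2-2\nu''-\frac14|\sigma'|^2\Big).
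$$
Substituting $\nu=-\frac k{2p}\log y$ yields (4.2). Since $\sigma$ and $\omega$ have the same volume form, the average of (4.2) is
$$
\frac kp\,(z''-p^2z)=\mathcal S+\langle y^{-1/p}r^2R_\gamma\rangle . \tag{4.4}
$$

Because $\beta>p/2$, only terms linear in $y-1$ and $G$ contribute to $\mathcal E-m$. The linear perturbation has radial component $-\frac kp(y-1)$ and tangential part $G-\frac1p(y-1)\omega$. Inserting it in the ADM integral gives
$$
\mathcal E-m=\frac{k\omega_k}{16\pi}\lim r^p\Big(\frac{z'}p-z\Big)=\frac m{4p}\lim e^{ps}(z'-pz).
$$
It follows that
$$
\int_0^\infty\sinh(ps)(z''-p^2z)\,ds=2p\,(\mathcal E/m-1)+p\,z(0).
$$
Now multiply (4.4) by $\sinh(ps)$ and integrate, using
$$
\frac{\alpha_0\,y\,dV}{16\pi}=\frac m{2k}\sinh(ps)\,y^{-1/p}r^2\,ds\,\frac{d\omega}{\omega_k}. \tag{4.5}
$$
This gives (4.3). $\Box$

The first variation of $\langle R_\sigma\rangle$ vanishes, so $\mathcal S$ is at least quadratic in $(y-1,G)$. The right side of (4.3) is therefore a smooth function of small $(y-1,G)$ in the norm $\|\cdot\|_{2,\beta}$, whether or not $R_\gamma$ is integrable.

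## 5. Positivity of the second variation

Write $y=1+\eta$, and abbreviate $[u]=\int_0^\infty\sinh(ps)\,u\,ds$. The linearization of (4.2) is
$$
\Lambda(\eta,G)=\operatorname{div}\operatorname{div}G+P\eta,\qquad P=\frac kp(\partial_s^2-p^2)+\frac{2k-1}p\Delta_\omega .
$$
For the Schwarzschild temperature $T_0=p/4\pi r_0$, we have
$$
\tfrac14T_0\,\mathrm{Area}[\Sigma]=\frac{pm}k\big\langle y(0)^{-k/2p}\big\rangle .
$$
Subtract this from the right side of (4.3). The linear terms cancel, and the quadratic part is $\frac m{2k}q$, where
$$
q(\eta,G)=\Big[\Big\langle\frac{3k}{4p}\eta'^2+\frac14|G'|^2+\frac{5k-2}{4p}|\nabla\eta|^2\Big\rangle+\mathcal R(G)\Big]-\frac{k(3k-2)}{4p}\langle\eta(0)^2\rangle . \tag{5.1}
$$
Here $\mathcal R(G)$ is the quadratic part of $kp-\langle R_\sigma\rangle$.

Positivity of the second variation at the Schwarzschild solution is known [16]. We need a lower bound in the present gauge, with control of the violation of the constraint.

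**Lemma 5.1.** *Let $p/2<\beta<p$. Suppose that $\eta$ and $G$ have finite $\|\cdot\|_{j,\beta}$ norms for all $j$, and that $\eta'(0)=0$. Then, for constants $c,C>0$,*
$$
q(\eta,G)\ \ge\ c\,\big[\langle\eta^2+|G|^2\rangle\big]-C\,\|(\eta,G)\|_{3,\beta}\,\|\Lambda(\eta,G)\|_{1,\beta}. \tag{5.2}
$$

*Proof.* Suppose first that $\Lambda=0$. Since $\cosh\ge\sinh$, an integration by parts gives $p[u^2]\le2[u^2]^{1/2}[u'^2]^{1/2}$. We thus have the Hardy inequality
$$
[u'^2]\ge\tfrac14p^2[u^2]. \tag{5.3}
$$

Decompose $G$ into a transverse traceless part, a part $\mathcal L_v\omega$ with $\operatorname{div}v=0$, and terms $G_Y(\nabla\nabla Y+\lambda Y\omega/k)$. Here $Y$ is a spherical harmonic of degree $d\ge2$ with $\langle Y^2\rangle=1$, and $\lambda=d(d+p)$. Expand $\eta$ in the harmonics of all degrees. By rotational invariance, $q$ is a sum over these modes.

The second variation of the total scalar curvature of the round sphere, at fixed volume, is standard ([25], theorem 4.60). The form $\mathcal R$ is nonnegative on transverse traceless tensors and does not see Lie derivatives of $\omega$. On $2\varphi\,\omega$, with $\langle\varphi\rangle=0$, it equals $-p(k-2)\langle|\nabla\varphi|^2-k\varphi^2\rangle$.

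The first two parts of $G$ have vanishing double divergence. By (5.3), each contributes to $q$ at least $\frac{p^2}{16}[\langle|G|^2\rangle]$.

Now fix $Y$, and let $\eta(s)$ and $h(s)$ denote the coefficients of $Y$ in $\eta$ and in $\operatorname{div}\operatorname{div}G$. The constraint $\Lambda=0$ is
$$
p\,h=b\,\eta-k\,\eta'',\qquad b=kp^2+(2k-1)\lambda . \tag{5.4}
$$
For $d=0,1$ we have $h=0$. Then decay and the condition $\eta'(0)=0$ force $\eta=0$.

For $d\ge2$, put $\mu=\lambda-k\ge\lambda/2$. Then $h=\frac pk\lambda\mu\,G_Y$, and this part of $G$ equals $(\lambda G_Y/k)Y\omega$ up to a Lie derivative of $\omega$. Hence
$$
\langle|G|^2\rangle=\frac{k\,h^2}{p\lambda\mu},\qquad \mathcal R(G)=-\frac{(k-2)h^2}{4p\mu}. \tag{5.5}
$$
The contribution of the mode to $4p\,q$ is therefore
$$
I=\Big[3k\,\eta'^2+(5k-2)\lambda\,\eta^2+\frac{k\,h'^2}{\lambda\mu}-\frac{(k-2)h^2}\mu\Big]-k(3k-2)\,\eta(0)^2 .
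$$

Let $A_j=[(\partial_s^j\eta)^2]$. Integration by parts, with $\eta'(0)=0$, gives
$$
[\eta\eta'']=-A_1+\tfrac12p^2A_0+\tfrac12p\,\eta(0)^2,\qquad [\eta'\eta''']=-A_2+\tfrac12p^2A_1 . \tag{5.6}
$$
From (5.4) and (5.6),
$$
p^2[h^2]=b(2k-1)\lambda A_0+2bkA_1+k^2A_2-bkp\,\eta(0)^2,
$$
$$
p^2[h'^2]=b(2k-1)\lambda A_1+2bkA_2+k^2A_3 .
$$
Substituting these in $I$ and using $p=k-1$, we obtain
$$
\frac{p^2\mu}{k^3}\,I=\lambda(\lambda-2p^2)A_0+3\lambda A_1+\Big(3+\frac{2p^2}\lambda\Big)A_2+\frac{A_3}\lambda-p(\lambda-kp)\,\eta(0)^2 . \tag{5.7}
$$

Suppose that $\lambda\ge kp$. The first identity in (5.6), together with
$$
2(\lambda-kp)[\eta\eta'']\le\tfrac12(\lambda-kp)^2A_0+2A_2,
$$
bounds the boundary term in (5.7). What remains of the coefficient of $A_1$ is $\lambda+2kp$. Applying (5.3) to that term gives
$$
\frac{p^2\mu}{k^3}\,I\ \ge\ \Big\{\tfrac12\lambda^2+\big(kp-\tfrac34p^2\big)\lambda-\tfrac12kp^2(k+p)\Big\}A_0+A_2 .
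$$
For $p=1,2,3$, the smallest eigenvalues with $d\ge2$ and $\lambda\ge kp$ are $6$, $8$ and $18$. At these values the expression in braces equals $45/2$, $26$ and $261/2$. It increases with $\lambda$, so it is bounded below by a positive multiple of $\lambda^2$.

The only remaining case is $p=3$, $\lambda=10$. The boundary term in (5.7) is then nonnegative, and (5.3) gives
$$
\frac{p^2\mu}{k^3}\,I\ \ge\ -80A_0+30A_1+\tfrac{24}5A_2\ \ge\ \Big(-80+\tfrac{135}2+\tfrac{19}5\cdot\tfrac{81}{16}\Big)A_0+A_2\ \ge\ 6A_0+A_2 .
$$

In every case, $I\ge c(\lambda A_0+A_2/\lambda)$ with $c$ independent of the mode. By (5.4) and (5.5), $[\langle|G|^2\rangle]\le C(A_0+A_2/\lambda^2)$. Summing over the modes proves (5.2) when $\Lambda=0$.

In general, solve $P\tilde\eta=\Lambda$ with $\tilde\eta'(0)=0$. Since $\beta<p$, the function $e^{-\beta s}$ is a barrier for this problem. Schauder estimates then give
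$$
\|\tilde\eta\|_{2,\beta}\le C\|\Lambda\|_{1,\beta}\le C\|(\eta,G)\|_{3,\beta},
$$
and all higher norms of $\tilde\eta$ are finite. Apply the case already proved to $(\eta-\tilde\eta,G)$. Both quadratic forms in (5.2) are bounded in the norm $\|\cdot\|_{2,\beta}$, because $2\beta>p$, so the general case follows. $\Box$

## 6. The Penrose inequality for Noether charge entropy

Given data whose metric has the form (4.1), we compare them with the static solution that has the same $r_0$ and $\ell$. The deviation is
$$
w=\Big(\eta=y-\bar y,\quad G,\quad \{r^{i-2}(\gamma_i-\bar\gamma_i)\}_{i\ge1},\quad \{r^i(\chi_i-\bar\chi_i)\}_{i\ge0}\Big).
$$
The norm $\|w\|_{j,\beta}$ includes the components with $i\le j$. Let $w^\circ$ consist of the components with $i\le1$, together with $\eta$ and $G$. These are the Cauchy data of the two-derivative theory. Put
$$X=\big[\langle|w^\circ|^2\rangle\big].$$

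We can now state the main result.

**Theorem 6.1.** *Fix a Lagrangian* (2.1), *an admissible entropy $S$, an integer $N$, and a controlled family. Let $\mathcal D=\mathcal E-M_\ell(S[\Sigma])$.*

*(i) There are $\ell_0>0$ and $C$ such that every member with $\ell\le\ell_0$ satisfies*
$$\mathcal D\ge-C\ell^N .$$

*(ii) For each $j$ and each $0<\theta<\frac12$, there are $\ell_1,d_0>0$ and $C$ with the following property. If a member has $\ell\le\ell_1$ and $\mathcal D\le d_0$, then $\Xi$ is diffeomorphic to $Z$, the metric can be put in the form* (4.1), *and*
$$
\|w\|_{j,p/2}\le C\,(|\mathcal D|+\ell^N)^\theta .
$$

*Proof.* If either assertion fails, there is a sequence of members with $\ell\to0$ and $\limsup\mathcal D\le0$, along which it fails with constants tending to infinity. It suffices to prove both estimates, with fixed constants, along a subsequence.

*Step 1: reduction to data near Schwarzschild.* By (A) and the Arzelà-Ascoli theorem, a subsequence of $(\gamma,K,\chi,\chi_1)$ converges with all derivatives, in the weighted norms of any decay rate smaller than $\tau$. Decrease $\tau$ slightly, keeping $\tau>p/2$. Conditions (A) and (B) remain true.

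By (2.2), the limit satisfies
$$R_\gamma=|K|^2+|D\chi|^2+\chi_1^2\ge0 .$$
Its boundary is minimal and outer-minimizing, since these properties pass to the limit. The energies converge, because the ADM integrals converge uniformly. The entropies converge to one quarter of the limiting area.

Since $\limsup\mathcal D\le0$, the limit saturates the Riemannian Penrose inequality. It is therefore a Schwarzschild exterior. Its scalar curvature vanishes, so $K=\chi_1=0$, and $\chi=0$ by decay.

Identify $\Xi$ with $Z$ by an isometry of the limit. The weighted norms on $\Xi$ and on $Z$ are equivalent, after the natural rescaling by powers of $r$, because both are equivalent to the norms defined by the limiting metric and the distance from $\Sigma$. The ADM energy does not depend on the chart [24].

We may now apply lemma 4.1. Along the sequence, $w$ is bounded and $w^\circ\to0$ in every norm $\|\cdot\|_{j,\tau}$. Also $\eta'(0)=0$, since $\Sigma$ is minimal in both metrics.

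*Step 2: higher time derivatives.* In Gaussian normal coordinates, the spatial components of the trace-reversed metric equation and the scalar equation can be solved for $\gamma_2$ and $\chi_2$. They express these in terms of $\gamma,\gamma_1,\chi,\chi_1$ and their spatial derivatives, up to $\ell^2$ times terms containing finitely many higher derivatives, and up to the error in (B). Differentiating in $t$ expresses each $\gamma_i$ and $\chi_i$ in the same way through those of lower order.

Subtract the corresponding equations for the static solution. In the rescaled variables $w$, all terms are Lipschitz on the bounded set under consideration. Induction on $i$ shows that for each $j$ there is a $j_1$ such that, for $p/2<\beta\le\tau$,
$$
\|w\|_{j,\beta}\le C\big(\|w^\circ\|_{j_1,\beta}+\ell^2\|w\|_{j_1,\beta}+\ell^N\big).
$$
Iterate this $N$ times, and bound the last occurrence of $w$ on the right by a constant. For some $j_2$ we obtain
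$$
\|w\|_{j,\beta}\le C\big(\|w^\circ\|_{j_2,\beta}+\ell^N\big). \tag{6.1}
$$
In particular, $w\to0$ in each of these norms.

*Step 3: interpolation.* Fix $0<\delta<\frac16$, and from now on let $\beta=\frac p2+2\delta(\tau-\frac p2)$. We claim that, for every $j$,
$$
\|w^\circ\|_{j,\beta}\le C\,X^{1/2-\delta}. \tag{6.2}
$$

On a slab $s_0\le s\le s_0+1$ with $s_0\ge1$, we have
$$\|w^\circ\|_{L^2}\le CX^{1/2}e^{-ps_0/2},\qquad \|w^\circ\|_{C^J}\le C_Je^{-\tau s_0}.$$
For $J$ large enough, the Gagliardo-Nirenberg inequality gives $\|w^\circ\|_{C^j}\le C\|w^\circ\|_{L^2}^{1-2\delta}\|w^\circ\|_{C^J}^{2\delta}$. This proves (6.2) for $s\ge1$.

Near $\Sigma$ the weight in $X$ degenerates, so we first work on $X^\delta\le s\le2$. (We may assume $0<X<1$.) There $\|w^\circ\|_{L^2}^2\le CX^{1-\delta}$. Interpolation with exponent $1-\delta$ bounds any fixed number $J$ of derivatives by $CX^{(1-\delta)^2/2}\le CX^{1/2-\delta}$. Taylor expansion about $s=X^\delta$ extends the bound on $j$ derivatives to $s=0$, with remainder $CX^{\delta(J-j)}$. Taking $J$ large proves (6.2).

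*Step 4: use of the first law.* Choose $j_0$ to exceed by at least three the number of derivatives in $E_{nn}$ and in $S$, and write $\|w\|=\|w\|_{j_0,\beta}$. For arbitrary small $w$, not subject to any field equation, define
$$
\begin{aligned}
\Phi(\ell,w)={}&m-\frac m2z(0)+\frac m{2k}[\mathcal S]-TS\\
&+\frac1{16\pi}\int\Big\{(\alpha_0y-\alpha)R_\gamma+\alpha\big(|K|^2+|D\chi|^2+\chi_1^2+\ell^2B\big)\Big\}dV .
\end{aligned}
$$
Here $T$ and $\alpha$ are those of the static solution, and the dependence on $r_0$ is suppressed.

The volume element grows like $e^{(p+2)s}$. The term containing $B$ is thus of order $e^{(p-2-\beta)s}$, and the other terms in the integral are of order $e^{(p-2\beta)s}$. Both exponents are negative, and the same bounds hold for derivatives with respect to $(r_0,\ell,w)$. So $\Phi$ is smooth near $\ell=0$, $w=0$, uniformly for $r_0$ near its limit. This is true for any weight in $(p/2,\tau]$ in place of $\beta$.

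Whenever $R_\gamma$ is integrable, (2.2) and (4.3) give
$$
\Phi=\mathcal E-TS-\frac1{8\pi}\int\alpha\Big(E_{nn}-\frac12(\operatorname{tr}K)^2\Big)dV . \tag{6.3}
$$
Thus $\Phi$ is a Hamiltonian of Regge-Teitelboim type [26].

The static slice has $K=0$. Lemma 3.2 therefore shows that $\partial_w\Phi(\ell,0)$ is $O(\ell^N)$ on compactly supported variations, which we extend off $\Xi$ as polynomials in $t$. A general $w$ is the limit of its cutoffs in any slightly smaller weight, so the bound holds on all variations. Taylor's theorem now gives
$$
\Phi(\ell,w)-\Phi(\ell,0)=Q(w)+O\big(\ell^N+\ell\|w\|^2+\|w\|^3\big), \tag{6.4}
$$
where $Q$ is the quadratic part of $\Phi(0,\cdot)$. This is the essential use of the first law: (6.4) contains no term of order $\ell^2\|w\|$.

By (4.5) and (5.1),
$$
\frac{2k}m\,Q=q(\eta,G)+\Big[\Big\langle\eta\,\Lambda(\eta,G)+\tfrac14|r^{-1}\gamma_1|^2+|\nabla(\chi-\bar\chi)|^2+(r\chi_1)^2\Big\rangle\Big],
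$$
with norms taken in the product metric.

Next, $2r^2E_{nn}$ is a smooth function of $(\ell,w)$, with values in the space with norm $\|\cdot\|_{1,\beta}$. Its derivative in $w$ at $\ell=0$, $w=0$ is $\Lambda$. By (B), it is $O(\ell^N)$ both for our data and for $w=0$. Hence
$$
\|\Lambda(\eta,G)\|_{1,\beta}\le C\big(\ell^N+\ell\|w\|+\|w\|^2\big).
$$
Lemma 5.1, together with (5.3) applied to $\chi-\bar\chi$, now yields
$$
Q(w)\ge cX-C\big(\ell^N+\ell\|w\|^2+\|w\|^3\big). \tag{6.5}
$$

*Step 5: conclusion.* By (B), (C) and (6.3),
$$
\Phi(\ell,w)-\Phi(\ell,0)=\mathcal E-\bar M-T(S-\bar S)+O(\ell^N).
$$
Concavity of $M_\ell$ and lemma 3.2 give
$$M_\ell(S)\le\bar M+T(S-\bar S)+C\ell^N .$$
Combine these with (6.4) and (6.5), and estimate $\|w\|$ by (6.1) and (6.2). The result is
$$
\mathcal D\ \ge\ cX-C\big(\ell^N+\ell X^{1-2\delta}+X^{3/2-3\delta}\big).
$$
Since $X\to0$ and $\delta<\frac16$, the last term is $o(X)$. By Young's inequality,
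$$C\ell X^{1-2\delta}\le\tfrac c4X+C'\ell^{1/2\delta}.$$
Choosing $\delta\le1/2N$, we conclude that
$$
\mathcal D\ \ge\ \tfrac c2X-C\ell^N . \tag{6.6}
$$
This proves (i). If $\delta$ is also chosen to be at most $\frac12-\theta$, then (6.1), (6.2) and (6.6) prove (ii). $\Box$

If the field equations of (2.1) hold exactly, then (B) holds for every $N$. The error in (1.1) is then smaller than every power of $\ell$, with $M_\ell$ computed to the corresponding order.

The theorem also shows that the ambiguity in the definition of dynamical entropy is harmless for this purpose. Two admissible entropies can differ at order $\ell^2$ on a given surface, but both obey the same sharp bound.

## 7. Examples and open issues

We first note that controlled families are plentiful. Suppose for simplicity that $\mathbf L$ does not involve $\boldsymbol\epsilon$ except as an overall factor. Start from a scalar-flat metric with minimal boundary and the decay in (A), and set $K=\chi=\chi_1=0$.

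The evolution equations determine the higher time derivatives as power series in $\ell$. The Hamiltonian constraint is solved order by order by a conformal factor with Neumann boundary condition, each order requiring one inversion of the Laplacian. The momentum constraint holds by time symmetry, and the Bianchi identity gives the time derivatives of both constraints. Truncation of the series gives (A) and (B), and $\Sigma$ remains minimal.

Suppose also that $\Xi$ is foliated by hypersurfaces, starting at $\Sigma$ and ending in coordinate spheres, whose mean curvature is at least $c\,\mathrm{dist}(\cdot,\Sigma)$ near $\Sigma$ and at least $c/|x|$ elsewhere. This property persists for small $\ell$, and it makes $\Sigma$ outer-minimizing. It holds, for instance, throughout a neighborhood of the Schwarzschild metric.

Our first example is Einstein-Gauss-Bonnet gravity in $n=5$ or $6$,
$$
\mathbf L=\frac1{16\pi}\big(R+\zeta L_{GB}\big)\boldsymbol\epsilon,\qquad L_{GB}=R_{abcd}R^{abcd}-4R_{ab}R^{ab}+R^2,\qquad \zeta=\pm\ell^2 .
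$$
Here $S_{dyn}=\frac14\mathrm{Area}[\Sigma]+\frac\zeta2\int_\Sigma R_\Sigma$ [2,27], and the static solution is that of [28]. Define $a$, near the areal radius of $\Sigma$, by
$$
\mathrm{Area}[\Sigma]+2\zeta\int_\Sigma R_\Sigma=\omega_k\big(a^k+2kp\,\zeta\,a^{k-2}\big).
$$
For either sign of the coupling, theorem 6.1 gives
$$
\mathcal E\ \ge\ \frac{k\omega_k}{16\pi}\Big(a^p+p(p-1)\,\zeta\,a^{p-2}\Big)-C\ell^N . \tag{7.1}
$$
In spherical symmetry, $a$ is the areal radius, and an inequality without remainder was proved in [17]. Inequality (7.1) assumes no symmetry, and the shape of $\Sigma$ enters through its total scalar curvature.

Our second example is scalar-Gauss-Bonnet gravity in four dimensions, with $L_2=F(\chi)L_{GB}$. Here
$$
S_{dyn}=\tfrac14\mathrm{Area}[\Sigma]+\tfrac12\ell^2\int_\Sigma F(\chi)R_\Sigma .
$$
When $dF/d\chi\ne0$ at $\chi=0$, the static black hole has scalar hair. The theorem says that this hairy solution maximizes $S_{dyn}$ at fixed energy, to all orders in $\ell$. Parity violating couplings, and terms with arbitrary powers and derivatives of the curvature, are covered in the same way.

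Finally, we list what has not been shown. Theorem 6.1 compares a given slice with equilibrium. It does not assert that $S_{dyn}$ increases along an event horizon, which is criterion (4) of [2]. In return, it requires no assumption about the future evolution of the data.

Unlike the first law of [2], the theorem is restricted to the effective field theory regime, to scalar matter, and to maximal slices. It contains no refinement by charge or angular momentum. Its constants depend on the bounds in (A) and (B), and they are not explicit, because step 1 uses compactness.

The restriction $n\le6$ comes from the method. In the gauge (4.1), the quadrupole moment of $V$ makes $y-1$ decay only like $e^{-2s}$, and the argument needs $2>p/2$.
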